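\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{tw}{Theorem}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rot}{rot}
\newcommand{\bS}{\mathbf S}
\newcommand{\cM}{\mathcal M}
\newcommand{\Gi}{\Gamma_{in}}
\newcommand{\Go}{\Gamma_{out}}

\title{On the slip-inflow problem with large data for a steady viscous compressible flow in a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\bf Abstract}

We consider the steady barotropic Navier--Stokes system in a three-dimensional cylinder, with inhomogeneous slip conditions on the velocity and with the density prescribed at the inlet. Piasecki solved this problem for data close to those of a constant flow. We remove the smallness assumption. If the pressure grows like $\rho^\gamma$ with $\gamma>3$, and the friction at the inlet is at least half of the incoming mass flux density, then for data of any size there is a solution with $(v,\rho)\in W^1_q\times L_q$ for all $q<\infty$. The density is bounded if the data are compatible at the edges. Near the constant flow, Piasecki's solution is shown to be unique among all such solutions, small or not. Earlier existence results for large inflow data required a pressure that blows up at a finite density. The main step is an a priori estimate showing that, if the normal stress at the inlet is large, almost all of its work is dissipated in a thin layer.

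\section{Introduction}

For a viscous compressible fluid in a closed vessel, steady weak solutions are known to exist for large data. The theory goes back to Lions \cite{L}, and Plotnikov and Weigant \cite{PW} reached all pressure laws $\rho^\gamma$ with $\gamma>1$. Under slip boundary conditions Mucha and Pokorn\'y obtained solutions with bounded density, in two dimensions in \cite{MPo} and in three dimensions, for $\gamma>3$, in \cite{PoM}. In all these works the total mass is prescribed and no fluid crosses the boundary.

Much less is known when the fluid enters and leaves the domain, and most results are perturbative. For Dirichlet data we mention Kweon and Kellogg \cite{KK} and Plotnikov, Ruban and Soko\l owski \cite{PRS}. Our starting point is the theorem of Piasecki \cite{P} on the slip-inflow problem in a cylinder. For large friction and data close to those of the flow $(e_1,1)$, it gives a solution in $W^2_p\times W^1_p$ which is unique among small perturbations of that flow. Later papers treat perturbations of Poiseuille type flows \cite{MP1}, heat conducting fluids \cite{PP}, channels with Dirichlet data at the ends \cite{GJZ,Y}, and densities in fractional Sobolev spaces \cite{MP2}. Each of them assumes that the data are close to those of a given flow.

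Large inflow data were treated by Feireisl and Novotn\'y \cite{FN}, with Dirichlet conditions and a hard sphere pressure. Such a pressure becomes infinite at a finite density, so a bound on the density is part of the model. The recent paper \cite{MNPTW} describes this as the only framework in which the stationary inflow-outflow theory is available, and we know of no large data result for a pressure of power growth. Here we prove one for the problem of \cite{P}.

Let $\Omega=(0,L)\times\Omega_0$, where $\Omega_0\subset\mathbb R^2$ is a smooth bounded domain. Its boundary $\Gamma$ consists of the inlet $\Gi=\{0\}\times\Omega_0$, the outlet $\Go=\{L\}\times\Omega_0$ and the wall $\Gamma_0$. With $\bS(v)=2\mu\mathbf D(v)+\nu\dv v\,\mathbf{Id}$, where $\mathbf D$ is the symmetric gradient, the system is
\begin{equation}\label{sys}
\begin{array}{lcl}
\rho v\cdot\nabla v-\dv\bS(v)+\nabla\pi(\rho)=0&\text{in}&\Omega,\\
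\dv(\rho v)=0&\text{in}&\Omega,\\
(\bS(v)n)_\tau+fv_\tau=b&\text{on}&\Gamma,\\
v\cdot n=d&\text{on}&\Gamma,\\
\rho=\rho_{in}&\text{on}&\Gi .
\end{array}
\end{equation}
Here $n$ is the outer normal and the subscript $\tau$ denotes the tangential part. We assume $\mu>0$ and $2\mu+3\nu>0$, and put $\kappa=2\mu+\nu$. The pressure $\pi$ is continuous and strictly increasing on $[0,\infty)$, with
\begin{equation}\label{press}
\pi(0)=0,\qquad c\,s^\gamma-C\le\pi(s)\le C(1+s^\gamma)\quad\text{for some }\gamma>3,\ c>0 .
\end{equation}
We write $d=-a_{in}$ on $\Gi$, $d=a_{out}$ on $\Go$, and take $d=0$ on $\Gamma_0$. For some $p>3$ we assume that $b$ is tangential and of class $W^{1-1/p}_p$ on each of the three parts of $\Gamma$, and that
\begin{equation}\label{data}
a_{in},a_{out}\in W^{2-1/p}_p(\Omega_0),\quad \inf a_{in}>0,\quad\inf a_{out}>0,\quad 0\le\rho_{in}\in L_\infty(\Gi).
\end{equation}
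The friction $f$ takes constant values $f_{in},f_{out},f_0$ on the three parts, and
\begin{equation}\label{fric}
f_0>0,\qquad f_{out}\ge0,\qquad 2f_{in}\ge\rho_{in}a_{in}\quad\text{a.e. on }\Gi .
\end{equation}
The last inequality is an explicit form of the large friction condition of \cite{P}.

We call the data \emph{compatible} if some field in $W^2_p(\Omega)$ satisfies (\ref{sys})$_{3,4}$. This is necessary for a $W^2_p$ solution to exist, so it is implicit in \cite{P}. It is not automatic: on the inlet edge the wall condition forces $\mu\,\partial_na_{in}+f_0a_{in}=b\cdot e_1$.

As for notation, $x=(x_1,x')$, $v=(v_1,v')$, and $\nabla'$, $\dv'$ act in $x'$. We write $\|\cdot\|_q$ for the norm of $L_q(\Omega)$ and identify $\Gi$ and $\Go$ with $\Omega_0$. We put $V_q=\{u\in W^1_q(\Omega):u\cdot n|_\Gamma=0\}$ and $V=V_2$. Constants $C$, $c$ depend only on $\Omega,\mu,\nu,f,\pi,p$, on upper bounds for the norms of the data and on lower bounds for $a_{in},a_{out}$. For compatible data they may also depend on the norm of the field in the definition. Constants $C_q$ depend on $q$ as well.

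A \emph{weak solution} of (\ref{sys}) is a pair with $v\in W^1_q$ and $0\le\rho\in L_q$ for all $q<\infty$, and $v\cdot n=d$, which satisfies two identities. First, the functional
\begin{equation}\label{mom}
\cM(\phi)=\int_\Omega(\rho v\cdot\nabla v)\cdot\phi+\bS(v):\nabla\phi-\pi(\rho)\dv\phi+\int_\Gamma(fv_\tau-b)\cdot\phi,\qquad\phi\in H^1,
\end{equation}
vanishes on $V$. Second, for some $\rho_{out}\ge0$ belonging to all $L_q(\Go)$, $q<\infty$,
\begin{equation}\label{cont}
\int_\Omega\rho v\cdot\nabla\varphi=\int_{\Go}\rho_{out}a_{out}\varphi-\int_{\Gi}\rho_{in}a_{in}\varphi\qquad\forall\varphi\in H^1 .
\end{equation}

\begin{tw}\label{main}
Assume (\ref{press})--(\ref{fric}). No smallness of the data is required.
\begin{itemize}
\item[(i)] The system (\ref{sys}) has a weak solution. Every weak solution satisfies
\begin{equation}\label{est1}
\|v\|_{W^1_q}+\|\rho\|_q\le C_q\qquad\text{for all }q<\infty .
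\end{equation}
\item[(ii)] If the data are compatible, every weak solution satisfies
\begin{equation}\label{est2}
\|\rho\|_\infty+\|\dv v\|_\infty+\|\pi(\rho)-\kappa\dv v\|_{W^1_p}\le C .
\end{equation}
\item[(iii)] Let $\pi$ be $C^2$ near $1$, with $\pi'(1)>0$. There is $\delta=\delta(\Omega,\mu,\nu,f,\pi,p)>0$ such that, if (\ref{sys}) has a solution $(v_*,\rho_*)$ with $\|v_*-e_1\|_{W^2_p}+\|\rho_*-1\|_{W^1_p}\le\delta$, then it has no other weak solution.
\end{itemize}
\end{tw}

Part (i) removes the smallness of the data from the existence statement of \cite{P}, and the inflow density may be discontinuous or vanish. Part (iii) removes the smallness of the competing solution from the uniqueness statement. The price is the growth condition (\ref{press}), which has the same range of $\gamma$ as \cite{PoM} has for a closed vessel. We do not treat $\gamma\le3$, and for large data we claim neither uniqueness nor $W^2_p\times W^1_p$ regularity.

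The obstacle to an a priori bound is that the energy balance does not close. In terms of the effective viscous flux
$$G=\pi(\rho)-\kappa\dv v$$
it says, up to lower order terms, that
$$\text{dissipation}+\int_{\Go}a_{out}G\le\int_{\Gi}a_{in}G ,$$
and neither the right-hand side nor the total mass is controlled by the data. Our observation is that where $G$ is large at the inlet, the incoming fluid is compressed within a distance of order $1/G$, and this compression dissipates the work $\int_{\Gi}a_{in}G$ to leading order. So $\int_{\Go}G$ must be much smaller than $\int_{\Gi}G$. But in a cylinder the balance of axial momentum makes these two integrals almost equal, and therefore neither is large.

Several tools are borrowed. The use of $G$ for the compactness of the density is due to Lions \cite{L}, and renormalization to DiPerna and Lions \cite{DL}. Estimating $\nabla G$ up to a slip boundary by the Helmholtz decomposition follows \cite{MPo,PoM,P}, and the reflection across the ends is taken from \cite{P}. The regularized continuity equation is of the type used in \cite{FN,CJN}. Part (iii) is a relative energy argument; see \cite{KNS} for the time-dependent inflow problem.

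Throughout, $U=U_1e_1\in W^2_p$ is a fixed field with $U_1=a_{in}$ on $\Gi$ and $U_1=a_{out}$ on $\Go$. Thus $u=v-U\in V$.

Section \ref{s2} contains the a priori estimates. In Section \ref{s3} we solve a regularized system by degree theory, and in Section \ref{s4} we prove that bounded sequences of its solutions are compact. Theorem \ref{main} is proved in Section \ref{s5}. The linear elliptic facts and the renormalization lemma are in the Appendix.

\section{A priori bounds}\label{s2}

The goal of this section is to prove (\ref{est1}) and (\ref{est2}). We shall use the pointwise bound $\bS(v):\nabla v\ge c|\mathbf D(v)|^2$ and the Korn and Hardy inequalities
\begin{equation}\label{korn}
c\|v\|_{H^1}^2\le\int_\Omega\bS(v):\nabla v+f_0\int_{\Gamma_0}|v|^2,\qquad
\Big\|\frac{\varphi-\varphi(0,\cdot)}{x_1}\Big\|_2\le2\|\partial_1\varphi\|_2 .
\end{equation}
We write $F=\rho v\cdot\nabla v$, and $Q$ denotes the Helmholtz projection onto gradients. The first lemma uses the momentum equation only.

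\begin{lem}\label{lG}
Let $v\in U+V_4$ and $0\le\rho\in L_{4\gamma}$ be such that $\cM=0$ on $V$. Then
\begin{equation}\label{gradG}
\nabla(G-G_0)=-Q(F+R),\qquad\|R\|_s\le C(1+\|v\|_{W^1_s})\quad(1<s\le p),
\end{equation}
where $G_0$ depends only on the data and $\|G_0\|_{W^1_{3/2}}+\|G_0\|_q\le C_q$ for all $q<\infty$. For compatible data one can take $G_0=0$. Moreover, for $2\le q<\infty$,
\begin{align}
\|G\|_q&\le C_q\big(1+\|\pi(\rho)\|_1+\|F\|_3+\|v\|_{W^1_3}\big),\label{Gq}\\
\|v\|_{W^1_q}&\le C_q\big(1+\|\pi(\rho)\|_q+\|F\|_3\big).\label{vq}
\end{align}
\end{lem}

\begin{proof}
Note that $F\in L_3$, because $4\gamma>12$. Put $B=b-(\bS(U)n+fU)_\tau$. Let $\psi\in W^2_3$ satisfy $\partial_n\psi=0$. By (\ref{A2}), the equation $\cM(\nabla\psi)=0$ reads
$$
\int_\Omega G\Delta\psi=\int_\Omega(F+R)\cdot\nabla\psi-\int_\Gamma B\cdot\nabla\psi,\qquad R=\rot(Au)+\kappa\nabla\dv U-\dv\bS(U).
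$$
Since $B$ is bounded, Lemma \ref{lell}(a) gives $|\int_\Gamma B\cdot\nabla\psi|\le C_q\|\Delta\psi\|_{q'}$. So there is a function $G_0$ of zero mean, belonging to all $L_q$, with $\int_\Omega G_0\Delta\psi=-\int_\Gamma B\cdot\nabla\psi$.

The function $\Delta\psi$ is an arbitrary element of $L_3$ with zero mean. Hence an identity $\int g\Delta\psi=\int\Phi\cdot\nabla\psi$ for all such $\psi$, with $g,\Phi\in L_{3/2}$, means that $\nabla g=-Q\Phi$. This gives (\ref{gradG}) and, by (\ref{A3}), $\nabla G_0=Q\rot\Phi_B\in L_{3/2}$. The computation is valid for any $U\in W^2_p$ with $U\cdot n=d$. For compatible data we can choose one with $B=0$.

The bound (\ref{Gq}) follows from (\ref{gradG}) and the Sobolev--Poincar\'e inequality. The bound (\ref{vq}) is Lemma \ref{lell}(c) applied to $u$.
\end{proof}

For the rest of the section $(v,\rho)$ is a weak solution. By Lemma \ref{lG}, $G$ has traces $G_{in},G_{out}\in L_1(\Omega_0)$ on the two ends. Define
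$$
K=1+\|v\|_{H^1}^2+\Big|\int_{\Omega_0}G_{in}\Big|,\qquad\Sigma_t=\{x\in\Omega:\ x_1<t\ \text{or}\ x_1>L-t\}.
$$
We want to show that $K\le C$. In Lemmas \ref{lbal}--\ref{lwork} we may therefore assume that $K$ exceeds a large constant depending on the data. We begin with the balances of axial momentum and of energy.

\begin{lem}\label{lbal}
We have
\begin{gather}
\Big|\int_{\Omega_0}G_{in}-\int_{\Omega_0}G_{out}\Big|\le CK^{1/2},\label{axial}\\
\int_{\Sigma_t}\rho^\gamma\le CtK\qquad\text{for }K^{-1}\le t\le L,\label{layer}\\
\int_\Omega\bS(v):\nabla v+f_0\int_{\Gamma_0}|v|^2+\int_{\Omega_0}a_{out}G_{out}\le\int_{\Omega_0}a_{in}G_{in}+CK^{1/2}.\label{energy}
\end{gather}
\end{lem}

\begin{proof}
Let $z$ be Lipschitz on $\bar\Omega$ with $\nabla'z$ continuous, and let $\zeta_\eta=\min\{1,x_1/\eta,(L-x_1)/\eta\}$. Then $\cM(\zeta_\eta ze_1)=0$. We have $\bS_{11}(v)-\pi(\rho)=-G-2\mu\dv'v'$, and $v'$ is tangent to $\partial\Omega_0$. So the term containing $\zeta_\eta'$ equals $-\int_\Omega\zeta_\eta'(Gz-2\mu v'\cdot\nabla'z)$. Letting $\eta\to0$ we obtain
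\begin{equation}\label{Mz}
\cM(ze_1)=\int_{\Gi}(Gz-2\mu v'\cdot\nabla'z)-\int_{\Go}(Gz-2\mu v'\cdot\nabla'z).
\end{equation}

Let $z=z(x_1)$ with $|z|\le1$. We rewrite the convective term by (\ref{cont}) with $\varphi=zv_1$. The resulting boundary terms are bounded, because $\int\rho_{out}a_{out}=\int\rho_{in}a_{in}$. Thus
$$
\Big|\int_\Omega(G+\rho v_1^2)z'+z(0)\int_{\Omega_0}G_{in}-z(L)\int_{\Omega_0}G_{out}\Big|\le CK^{1/2}.
$$
The choice $z=1$ gives (\ref{axial}). The choice $z=(1-x_1/t)_+$ gives $\int_{\{x_1<t\}}G\le CtK$. Therefore $\int_{\{x_1<t\}}\pi(\rho)\le CtK+C(tK)^{1/2}\le CtK$ when $tK\ge1$. The outlet is treated in the same way, using (\ref{axial}), and (\ref{layer}) follows.

For the energy we use $\cM(v)=\cM(U)$. By (\ref{Mz}),
$$\cM(U)\le\int_{\Omega_0}a_{in}G_{in}-\int_{\Omega_0}a_{out}G_{out}+CK^{1/2}.$$
By (\ref{cont}) with $\varphi=|v|^2/2$ and by (\ref{fric}),
$$
\int_\Omega F\cdot v+f_{in}\int_{\Gi}|v'|^2\ge\int_{\Gi}\Big(f_{in}-\frac{\rho_{in}a_{in}}2\Big)|v'|^2-C\ge-C .
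$$
Finally, the function
\begin{equation}\label{P}
P(s)=s\int_1^s\frac{\pi(t)}{t^2}\,dt
\end{equation}
is bounded below and satisfies $sP'-P=\pi$. Lemma \ref{lren} with $\beta=P$ and $\varphi=1$ gives $-\int_\Omega\pi(\rho)\dv v\ge-C$. Together these bounds prove (\ref{energy}).
\end{proof}

We now fix
$$
\sigma=\frac13\Big(\frac13-\frac1\gamma\Big)\in\Big(0,\frac19\Big),\qquad\ell=K^{6\sigma-1}\in(K^{-1},K^{-1/3}).
$$
The next lemma shows that, relative to $K$, the flux $G$ varies little across $\Sigma_\ell$ and its traces are almost nonnegative.

\begin{lem}\label{losc}
We have
\begin{equation}\label{osc}
\|\nabla G\|_{L_1(\Sigma_\ell)}+\|(G_{in})_-\|_{L_1(\Omega_0)}+\|(G_{out})_-\|_{L_1(\Omega_0)}\le CK^{1-\sigma}.
\end{equation}
In particular $\|G_{in}\|_{L_1(\Omega_0)}\le CK$.
\end{lem}

\begin{proof}
Let $1/r=1/\gamma+2/3$, so that $r>1$. By (\ref{layer}) and $H^1\subset L_6$, for $K^{-1}\le t\le L$,
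$$
\|F\|_{L_r(\Sigma_t)}\le C(tK)^{1/\gamma}K,\qquad\|F\|_{L_1(\Sigma_t)}\le Ct^{1/3}K^{1+1/\gamma}.
$$
Let $F_0$ be the restriction of $F$ to $\Sigma_{2\ell}$. For $j\ge1$ let $F_j$ be its restriction to $\Sigma_{2^{j+1}\ell}\setminus\Sigma_{2^j\ell}$. Since $Q$ is bounded in $L_r$,
$$\|QF_0\|_{L_1(\Sigma_\ell)}\le C\ell^{1-1/r}\|F_0\|_r\le C\ell^{1/3}K^{1+1/\gamma}.$$
If $j\ge1$ and $y\in\Omega\setminus\Sigma_{2^j\ell}$, then $\int_{\Sigma_\ell}|x-y|^{-3}dx\le C2^{-j}$. So Lemma \ref{lell}(b) gives
$$\|QF_j\|_{L_1(\Sigma_\ell)}\le C2^{-j}\|F_j\|_1\le C2^{-2j/3}\ell^{1/3}K^{1+1/\gamma}.$$
We have $\ell^{1/3}K^{1+1/\gamma}=K^{1-\sigma}$ and $\|\nabla G_0\|_1+\|QR\|_1\le CK^{1/2}$. Summing over $j$ gives the bound on $\nabla G$.

Put $E(x')=\int_0^\ell|\partial_1G|\,dx_1$. Then
\begin{equation}\label{E}
|G(x)-G_{in}(x')|\le E(x')\quad\text{for }x_1<\ell,\qquad\|E\|_{L_1(\Omega_0)}\le CK^{1-\sigma}.
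\end{equation}
Since $\pi\ge0$, we get $(G_{in})_-\le E+\kappa|\dv v|$ for $x_1<\ell$. Averaging in $x_1$ yields
$$\|(G_{in})_-\|_{L_1(\Omega_0)}\le CK^{1-\sigma}+C(K/\ell)^{1/2},$$
and $(K/\ell)^{1/2}=K^{1-3\sigma}$. The same argument applies at the outlet.
\end{proof}

To measure the compression at the inlet we shall test a renormalized continuity equation with a function built from $G_{in}$. A mollification $H$ of $G_{in}$ is not enough, since the tangential velocity may be of order $K^{1/2}$ and tangential transport is then not negligible. We therefore let $H$ relax along the tangential flow, by means of equation (\ref{m1}) below.

\begin{lem}\label{laux}
There are positive functions $H,m\in C^1(\bar\Omega_0)$ and a field $\xi\in C^1(\bar\Omega_0;\mathbb R^2)$ such that
\begin{gather}
\|H-G_{in}\|_{L_1(\Omega_0)}\le CK^{1-\sigma},\qquad\sup_{0<x_1<\ell}\|v'(x_1,\cdot)-\xi\|_{L_2(\Omega_0)}\le C(\ell K)^{1/2},\label{H1}\\
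\kappa\,\xi\cdot\nabla'm=Hm-1,\label{m1}\\
cK^{-4}\le m\le K^{\sigma-1},\qquad|\nabla'm|\le CK^\sigma\ell^{-1}m,\label{m2}\\
\Big|\int_{\Omega_0}a_{in}\Big(\frac1m-G_{in}\Big)\Big|\le CK^{1-\sigma},\qquad\int_{\Omega_0}\frac1m\le CK .\label{m3}
\end{gather}
\end{lem}

\begin{proof}
Let $G^\ell$ and $v^\ell$ be the averages of $G$ and $v'$ over $0<x_1<\ell$. Extend them to $\mathbb R^2$, with supports in a fixed disc, by bounded extension operators in $W^1_1$ and $H^1$ respectively. By Lemma \ref{losc} and the Cauchy--Schwarz inequality,
$$
\|G^\ell\|_{W^1_1(\mathbb R^2)}\le CK^{1-\sigma}/\ell,\qquad\|v^\ell\|_{H^1(\mathbb R^2)}\le C(K/\ell)^{1/2}=CK^{1-3\sigma}.
$$
Let $k(y)=c_0\ell^{-2}e^{-|y|/\ell}$ have integral one on $\mathbb R^2$. With $\eta=\sigma/8$ set
$$
\xi=k*v^\ell,\qquad H=k*\Big(|G^\ell|+\frac\kappa\eta|\nabla'v^\ell|\Big)+K^{1-\sigma}.
$$
Both are $C^1$, and $\xi$ and $\nabla'\xi$ are bounded. Since $|\nabla'k|\le k/\ell$, we have on $\mathbb R^2$
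\begin{equation}\label{H2}
K^{1-\sigma}\le H\le CK^4,\qquad|\nabla'H|\le H/\ell,\qquad\kappa|\nabla'\xi|\le\eta H .
\end{equation}
The estimates (\ref{H1}) follow from $\|k*g-g\|_{L_s(\mathbb R^2)}\le C\ell\|\nabla'g\|_{L_s(\mathbb R^2)}$, $s=1,2$, combined with
$$
\big||G^\ell|-G_{in}\big|\le E+2(G_{in})_-\ \text{ in }\Omega_0,\qquad\|v'(x_1,\cdot)-v^\ell\|_{L_2(\Omega_0)}\le(\ell K)^{1/2}\ \text{ for }x_1<\ell .
$$

Let $X_t$ be the flow of $\kappa\xi$ in $\mathbb R^2$, and define
$$
I(t,y)=\int_0^tH(X_s(y))\,ds,\qquad m(y)=\int_0^\infty e^{-I(t,y)}\,dt .
$$
Then $1/\sup H\le m\le1/\inf H$, which is the first part of (\ref{m2}). By (\ref{H2}) and Gronwall's lemma, $|\nabla'X_t|\le e^{\eta I}$. Hence
$$|\nabla'I(t,y)|\le\ell^{-1}\int_0^tH(X_s(y))e^{\eta I(s,y)}\,ds\le(\eta\ell)^{-1}e^{\eta I(t,y)}.$$
So $m\in C^1$, and H\"older's inequality gives
$$
\eta\ell\,|\nabla'm|\le\int_0^\infty e^{-(1-\eta)I}dt\le m^{1-2\eta}\Big(\int_0^\infty e^{-I/2}dt\Big)^{2\eta}\le CK^{8\eta}m ,
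$$
because $\int_0^\infty e^{-I/2}dt\le2/\inf H\le CK^4m$. This completes (\ref{m2}). Differentiating $m(X_t(y))=e^{I(t,y)}\int_t^\infty e^{-I(s,y)}ds$ at $t=0$ gives (\ref{m1}).

By (\ref{m1}), $H-1/m=\kappa\,\xi\cdot\nabla'\log m$. Also $|\log m|\le C\log K$ and $a_{in}\in C^1(\bar\Omega_0)$. Integrating by parts, and using the trace theorem for the term on $\partial\Omega_0$, we get
$$
\Big|\int_{\Omega_0}a_{in}\Big(H-\frac1m\Big)\Big|\le C\|\xi\|_{H^1(\Omega_0)}\log K\le CK^{1-3\sigma}\log K .
$$
With (\ref{H1}) this is the first part of (\ref{m3}). The second part follows, since $\inf a_{in}>0$ and $\|G_{in}\|_{L_1(\Omega_0)}\le CK$.
\end{proof}

The next lemma is the central estimate. It is essential that the constant in front of the integral is exactly $\kappa$.

\begin{lem}\label{lwork}
We have
\begin{equation}\label{work}
\int_{\Omega_0}a_{in}G_{in}\le\kappa\int_{\{x_1<\ell\}}|\dv v|^2+\frac{CK}{\sqrt{\log K}} .
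\end{equation}
\end{lem}

\begin{proof}
Put $M=K^{1/(2\gamma)}$ and
$$
\theta=(1-\rho/M)_+,\quad\theta_{in}=(1-\rho_{in}/M)_+,\quad W=\kappa|\dv v|,\quad D=\|W\|_{L_2(\{x_1<\ell\})}\le CK^{1/2}.
$$
By (\ref{E}) and the definition of $G$,
\begin{equation}\label{HW}
H\le W+e\quad\text{on }\{\theta>0,\ x_1<\ell\},\qquad\text{where }e(x')=|H-G_{in}|+E+\pi(M).
\end{equation}
Since $\pi(M)\le CK^{1/2}$, we have $\|e\|_{L_1(\Omega_0)}\le CK^{1-\sigma}$.

Let $\zeta(x_1)=\min\{1,(2-2x_1/\ell)_+\}$. For $1\le N\le K^{\sigma/2}$ define
$$
\psi_N=\frac{\zeta(x_1)}{m(x')+x_1/N},\qquad\omega_N=\frac{x_1}{Nm+x_1}\,\psi_N\le\psi_N,\qquad Y_N=\|\theta\psi_N\|_2 .
$$
By (\ref{m1}) and $\zeta^2\le\zeta$,
\begin{equation}\label{sub}
-\kappa\,\xi\cdot\nabla'\psi_N=\frac{\zeta\,(Hm-1)}{(m+x_1/N)^2}\le H\psi_N-\psi_N^2 .
\end{equation}
We apply Lemma \ref{lren} with $\beta(s)=(1-s/M)_+^2$ and $\varphi=\psi_N$. Here $\beta(\rho)=\theta^2$ and $\hat\beta(\rho)=-\theta(2-\theta)$, so
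$$
\int_{\Omega_0}\frac{\theta_{in}^2a_{in}}m=-\int_\Omega\theta(2-\theta)\psi_N\dv v-\int_\Omega\theta^2v\cdot\nabla\psi_N .
$$
Multiply by $\kappa$, write $v'=\xi+(v'-\xi)$, and use (\ref{sub}) and (\ref{HW}). Since $\theta(2-\theta)+\theta^2=2\theta$, we obtain
\begin{equation}\label{k1}
\kappa\int_{\Omega_0}\frac{\theta_{in}^2a_{in}}m\le\int_\Omega\big(2\theta\psi_NW-\theta^2\psi_N^2\big)+I_1+\kappa I_2+\kappa I_3,
\end{equation}
where
$$
I_1=\int_\Omega e\,\psi_N,\qquad I_2=\int_\Omega\theta^2|v'-\xi||\nabla'\psi_N|,\qquad I_3=\int_\Omega\theta^2|v_1||\partial_1\psi_N| .
$$

By (\ref{m2}), $\int_0^\ell\psi_N\,dx_1\le CN\log K$. Hence $I_1\le CK^{1-\sigma/2}\log K$.

For $I_2$ put $\ell_0=K^{3\sigma/2-1}$, so that $Nm\le\ell_0$. By (\ref{m2}),
$$|\nabla'\psi_N|\le CK^\sigma\ell^{-1}(1+x_1/\ell_0)^{-1}\psi_N .$$
The Cauchy--Schwarz inequality and (\ref{H1}) give
$$
I_2\le CY_NK^\sigma\ell^{-1}\ell_0^{1/2}(\ell K)^{1/2}=CY_NK^{1/2-5\sigma/4}\le CY_N(K/N)^{1/2}.
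$$

For $I_3$ we have
$$|\partial_1\psi_N|\le\frac{\psi_N}{Nm+x_1}+\frac{4N}{\ell^2}\mathbf 1_{\{x_1<\ell\}} .$$
We split $|v_1|\le a_{in}+|v_1-a_{in}|$. By (\ref{m3}) and by Hardy's inequality,
$$
\int_\Omega\frac1{(Nm+x_1)^2}\le\frac{CK}N,\qquad\Big\|\frac{v_1-a_{in}}{x_1}\Big\|_2\le CK^{1/2},\qquad\int_{\{x_1<\ell\}}|v_1|\le C(\ell+\ell^{3/2}K^{1/2}).
$$
Therefore
$$I_3\le CY_N(K/N)^{1/2}+CK^{1/2}\|\theta\omega_N\|_2+CNK^{1-3\sigma}.$$

Inserting the three bounds in (\ref{k1}), we find
\begin{equation}\label{k2}
\kappa\int_{\Omega_0}\frac{\theta_{in}^2a_{in}}m\le2DY_N-Y_N^2+CK^{1/2}\big(N^{-1/2}Y_N+\|\theta\omega_N\|_2\big)+CK^{1-\sigma/3}.
\end{equation}
We use this inequality twice. Its left-hand side is nonnegative and $\|\theta\omega_N\|_2\le Y_N$, so first it gives
$$Y_N\le CK^{1/2}\qquad\text{for all }1\le N\le K^{\sigma/2}.$$

Next we choose $N$ so that $\|\theta\omega_N\|_2$ is small. With $t=x_1/N$,
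$$
\omega_N=\frac{\zeta t}{(m+t)^2}\le\frac{2\zeta t}{(m+t)(m+2t)}=2(\psi_N-\psi_{N/2}).
$$
Let $J$ be the integer part of $\frac\sigma4\log_2K$. The sum telescopes, so $\sum_{j=J+1}^{2J}\omega_{2^j}\le2\psi_{2^{2J}}$. Its terms are nonnegative, and hence
$$\sum_{j=J+1}^{2J}\|\theta\omega_{2^j}\|_2^2\le4Y_{2^{2J}}^2\le CK .$$
Thus $\|\theta\omega_N\|_2^2\le CK/J$ for some $N=2^j$ with $J<j\le2J$. For this $N$ we use (\ref{k2}) again, with $2DY_N-Y_N^2\le D^2$ and $N\ge J$:
$$
\kappa\int_{\Omega_0}\frac{\theta_{in}^2a_{in}}m\le D^2+\frac{CK}{\sqrt{\log K}} .
$$
Finally $1-\theta_{in}^2\le C/M$, so (\ref{m3}) gives $\int a_{in}G_{in}\le\int\theta_{in}^2a_{in}/m+CK/M+CK^{1-\sigma}$. This proves (\ref{work}).
\end{proof}

We can now close the energy estimate.

\begin{lem}\label{lK}
Every weak solution satisfies $\|v\|_{H^1}+\|\rho\|_\gamma\le C$.
\end{lem}

\begin{proof}
Suppose that $K$ is large. We first compare the integral in (\ref{work}) with the dissipation, using a logarithmic cut-off of Hopf type. Let $\zeta(x_1)$ equal $1$ for $x_1\le K^{-1/3}$, vanish for $x_1\ge K^{-1/6}$, and be affine in $\log x_1$ in between. Then $|\zeta'|\le6/(x_1\log K)$. For $u=v-U$ we have pointwise
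\begin{equation}\label{point}
\bS(u):\nabla u=\mu|\rot u|^2+\kappa|\dv u|^2+2\mu\big(\partial_iu_j\partial_ju_i-|\dv u|^2\big).
\end{equation}
Apply (\ref{A1}) with $\phi=\zeta u$, and integrate by parts on the cross-sections in the term containing $\zeta'$. This gives
$$
\int_\Omega\zeta\big(\partial_iu_j\partial_ju_i-|\dv u|^2\big)=2\int_\Omega\zeta'u_1\dv'u'-\int_{\Gamma_0}\zeta\chi\,(u\cdot\tau)^2 .
$$
Since $u_1=0$ on $\Gi$, Hardy's inequality bounds the first term on the right by $CK/\log K$ in absolute value. The second is bounded by $CK^{-1/12}\|u\|^2_{L_4(\Gamma_0)}\le CK^{11/12}$. We have $\bS(u):\nabla u\ge0$ and $\ell\le K^{-1/3}$, and exchanging $u$ and $v$ in the quadratic integrals costs at most $CK^{1/2}$. Thus
$$
\kappa\int_{\{x_1<\ell\}}|\dv v|^2\le\int_\Omega\bS(v):\nabla v+\frac{CK}{\log K}.
$$

Write $K_*=K/\sqrt{\log K}$. When the last inequality is combined with (\ref{work}) and (\ref{energy}), the dissipation cancels and we are left with
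$$\int_{\Omega_0}a_{out}G_{out}\le CK_* .$$
By (\ref{osc}) and $\inf a_{out}>0$, this implies $\|G_{out}\|_{L_1(\Omega_0)}\le CK_*$. Then (\ref{axial}) and (\ref{osc}) give $\|G_{in}\|_{L_1(\Omega_0)}\le CK_*$. Returning to (\ref{energy}) and using (\ref{korn}), we get $\|v\|_{H^1}^2\le CK_*$. Altogether
$$K\le\frac{CK}{\sqrt{\log K}},$$
so $K\le C$. The proof of Lemma \ref{lbal}, with $t=L$, shows that $\int_\Omega\pi(\rho)\le CK$ for any value of $K\ge1$. This bounds $\|\rho\|_\gamma$.
\end{proof}

\begin{lem}\label{lhigh}
Every weak solution satisfies (\ref{est1}). For compatible data it also satisfies (\ref{est2}).
\end{lem}

\begin{proof}
Let $q\ge2$ and $k=\gamma(q-1)$. Lemma \ref{lren} with $\beta(s)=s^k$ and $\varphi=1$ gives $\int\rho^k\dv v\le C_q$. Hence $\int\rho^k\pi(\rho)\le C_q+\int\rho^k|G|$, and by (\ref{press}) and H\"older's inequality
\begin{equation}\label{rq}
\|\rho\|_{\gamma q}^\gamma\le C_q(1+\|G\|_q).
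\end{equation}
Take $q$ large. Put $Z=1+\|\rho\|^\gamma_{\gamma q}+\|v\|_{W^1_q}$ and $\frac1s=\frac13-\frac1{\gamma q}$, so that $3<s<q$. Then $\|F\|_3\le C_q\|\rho\|_{\gamma q}\|v\|_{W^1_s}^2$. By Lemma \ref{lK} and interpolation,
$$\|v\|_{W^1_s}\le C_qZ^\vartheta,\qquad\vartheta=\frac{1/2-1/s}{1/2-1/q}.$$
So (\ref{rq}), (\ref{Gq}) and (\ref{vq}) yield $Z\le C_qZ^{1/\gamma+2\vartheta}$. As $q\to\infty$ the exponent tends to $\frac1\gamma+\frac23<1$. This proves (\ref{est1}) for large $q$, and hence for all $q$.

For compatible data, (\ref{gradG}) with $G_0=0$ gives $\|G\|_\infty\le C\|G\|_{W^1_p}\le C$. Choose $k\ge\|\rho_{in}\|_{L_\infty(\Gi)}$, depending only on the data, with $\pi(k)>\|G\|_\infty$. Lemma \ref{lren} with $\beta(s)=(s-k)_+^2$ gives $\int(\rho^2-k^2)_+\dv v\le0$. On $\{\rho>k\}$, however, $\kappa\dv v=\pi(\rho)-G>0$. Hence $\rho\le k$ a.e., and (\ref{est2}) follows.
\end{proof}

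\section{Solution of the regularized system}\label{s3}

For $0<\epsilon<1$ and $v\in U+V_4$ we replace (\ref{cont}) by the following problem for $\rho\in H^1$:
\begin{equation}\label{ceps}
\epsilon\int_\Omega(\nabla\rho\cdot\nabla\varphi+\rho\varphi)-\int_\Omega\rho v\cdot\nabla\varphi+\int_{\Go}\rho\,a_{out}\varphi=\int_{\Gi}\rho_{in}a_{in}\varphi\qquad\forall\varphi\in H^1 .
\end{equation}

\begin{lem}\label{lS}
Problem (\ref{ceps}) has a unique solution $\rho=S_\epsilon(v)$, which is nonnegative and bounded. For every $q<\infty$ the map $S_\epsilon:U+V_4\to L_q$ is continuous and compact.
\end{lem}

\begin{proof}
Let $\rho$ be a solution. The test function $\varphi=\min\{\rho_-/\eta,1\}$ gives
$$
\epsilon\int_\Omega\rho_-\varphi\le\int_{\{-\eta<\rho<0\}}\Big(|v||\nabla\rho|-\frac\epsilon\eta|\nabla\rho|^2\Big)\le\frac\eta{4\epsilon}\|v\|_2^2 .
$$
Letting $\eta\to0$ we get $\rho\ge0$. For $\rho_{in}=0$ this applies to both $\rho$ and $-\rho$, which proves uniqueness. The convective term is a compact perturbation of a coercive form, so existence follows from the Fredholm alternative.

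The choice $\varphi=1$ bounds $\|\rho\|_1$. The choice $\varphi=\rho$, with $\|\rho\|_2\le\eta\|\nabla\rho\|_2+C(\eta)\|\rho\|_1$, then bounds $\|\rho\|_{H^1}$ in terms of $\epsilon$, $\|v\|_\infty$ and the data. So $\rho v$ is bounded in $L_6$. Since $6>3$, the inflow term is bounded and the outflow term has a good sign, Stampacchia's truncation argument \cite{St} bounds $\|\rho\|_\infty$ in terms of the same quantities. Bounded subsets of $H^1\cap L_\infty$ are precompact in $L_q$, and continuity follows from compactness and uniqueness.
\end{proof}

We use a homotopy that multiplies the inflow density by $\lambda\in[0,1]$. It preserves (\ref{fric}), and the constants of Section \ref{s2} are uniform in $\lambda$.

Let $\mathcal X=V_4\times L_{4\gamma}$. For $(u,\rho)\in\mathcal X$ put $v=U+u$ and $\tilde\rho=\lambda S_\epsilon(v)$. Let $\tilde v=U+\tilde u$, with $\tilde u\in V$, solve
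$$
\int_\Omega\bS(\tilde v):\nabla\phi+\int_\Gamma(f\tilde v_\tau-b)\cdot\phi=\int_\Omega\pi(\tilde\rho)\dv\phi-(\tilde\rho v\cdot\nabla v)\cdot\phi\qquad\forall\phi\in V .
$$
Define $T_{\epsilon,\lambda}(u,\rho)=(\tilde u,\tilde\rho)$. For $\lambda=0$ this map is constant, and its value $(u^0,0)$ does not depend on $\epsilon$.

\begin{lem}\label{ldeg}
Let $\Lambda>\|(u^0,0)\|_{\mathcal X}$. For each $\epsilon$ there are $\lambda\in[0,1]$ and a fixed point $(u,\rho)$ of $T_{\epsilon,\lambda}$ such that either $\|(u,\rho)\|_{\mathcal X}=\Lambda$, or $\lambda=1$ and $\|(u,\rho)\|_{\mathcal X}<\Lambda$.
\end{lem}

\begin{proof}
The map $(\lambda,u,\rho)\mapsto T_{\epsilon,\lambda}(u,\rho)\in\mathcal X$ is continuous and compact. This follows from Lemmas \ref{lS} and \ref{lell}(c) and the compactness of the embedding $L_3\subset(V_{4/3})^*$. If no $T_{\epsilon,\lambda}$ has a fixed point on the sphere of radius $\Lambda$, then the Leray--Schauder degree of $\mathrm{Id}-T_{\epsilon,1}$ on the ball equals that of $\mathrm{Id}-T_{\epsilon,0}$, which is $1$.
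\end{proof}

\section{Bounds on the approximating sequence}\label{s4}

The estimates of Section \ref{s2} concern exact solutions. To apply them we need limits of approximate solutions in the norm of $\mathcal X$.

\begin{lem}\label{lcomp}
Let $\epsilon\to0$ and $\lambda_\epsilon\to\lambda$ along a sequence, and let $(u_\epsilon,\rho_\epsilon)$ be fixed points of $T_{\epsilon,\lambda_\epsilon}$ which are bounded in $\mathcal X$. Then a subsequence converges strongly in $\mathcal X$ to some $(u,\rho)$, and $(U+u,\rho)$ is a weak solution of (\ref{sys}) with inflow density $\lambda\rho_{in}$.
\end{lem}

\begin{proof}
Let $v_\epsilon=U+u_\epsilon$, and define $F_\epsilon$ and $G_\epsilon$ accordingly. The sequence $F_\epsilon$ is bounded in $L_3$. By Lemma \ref{lG}, $G_\epsilon-G_0$ is bounded in $W^1_3$, so $G_\epsilon$ is precompact in every $L_q$, $q<\infty$.

Let $\beta\in C^2([0,\infty))$ be convex and $\hat\beta(s)=s\beta'(s)-\beta(s)$. We test the equation for $\rho_\epsilon$ with $\beta'(\rho_\epsilon)$. We use $\rho_\epsilon\nabla\beta'(\rho_\epsilon)=\nabla\hat\beta(\rho_\epsilon)$ and, on $\Gi$, the inequality $\beta(s)+\beta'(s)(t-s)\le\beta(t)$. The result is
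\begin{multline}\label{reps}
\epsilon\int_\Omega\big(\beta''(\rho_\epsilon)|\nabla\rho_\epsilon|^2+\rho_\epsilon\beta'(\rho_\epsilon)\big)+\int_\Omega\hat\beta(\rho_\epsilon)\dv v_\epsilon+\int_{\Go}\beta(\rho_\epsilon)a_{out}\\
\le\int_{\Gi}\beta(\lambda_\epsilon\rho_{in})a_{in}.
\end{multline}
Take $\beta(s)=s^k$ with $k\ge2$. As in (\ref{rq}), $\rho_\epsilon$ is bounded in every $L_q$, and by (\ref{vq}) $v_\epsilon$ is bounded in every $W^1_q$. Then (\ref{reps}) also bounds $\epsilon\|\nabla\rho_\epsilon\|_2^2$ and the traces of $\rho_\epsilon$ in every $L_q(\Go)$.

Along a subsequence, $v_\epsilon\to v$ uniformly and weakly in every $W^1_q$. Also $\rho_\epsilon\rightharpoonup\rho$, $\pi(\rho_\epsilon)\rightharpoonup\bar\pi$ and $\rho_\epsilon|_{\Go}\rightharpoonup\rho_{out}$ in every $L_q$, while $G_\epsilon\to\bar\pi-\kappa\dv v$ strongly. The limit satisfies (\ref{cont}) with $\lambda\rho_{in}$ in place of $\rho_{in}$.

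It remains to prove strong convergence. Let $h(s)=s\log s$. In (\ref{reps}) take $\beta(s)=h(s+\eta)$ and let $\eta\to0$. For the limit pair use Lemma \ref{lren} with $\beta=h$. We get
\begin{align*}
\int_\Omega\rho_\epsilon\dv v_\epsilon+\int_{\Go}h(\rho_\epsilon)a_{out}&\le\int_{\Gi}h(\lambda_\epsilon\rho_{in})a_{in}+C\epsilon,\\
\int_\Omega\rho\dv v+\int_{\Go}h(\rho_{out})a_{out}&=\int_{\Gi}h(\lambda\rho_{in})a_{in}.
\end{align*}
Since $h$ is convex, $\limsup\int\rho_\epsilon\dv v_\epsilon\le\int\rho\dv v$. By the strong convergence of $G_\epsilon$ this means $\limsup\int\rho_\epsilon\pi(\rho_\epsilon)\le\int\rho\bar\pi$, that is,
$$\limsup\int_\Omega\big(\pi(\rho_\epsilon)-\pi(\rho)\big)(\rho_\epsilon-\rho)\le0 .$$
As $\pi$ is strictly increasing, a subsequence of $\rho_\epsilon$ converges a.e. Hence $\rho_\epsilon\to\rho$ and $\pi(\rho_\epsilon)\to\pi(\rho)$ in every $L_q$. Moreover $F_\epsilon\rightharpoonup\rho v\cdot\nabla v$ in $L_3$, and so strongly in $(V_{4/3})^*$. Thus the momentum equation holds in the limit, and Lemma \ref{lell}(c) gives $u_\epsilon\to u$ in $V_4$.
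\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

The estimates in (i) and (ii) are contained in Lemma \ref{lhigh}. It remains to prove existence and part (iii).

\medskip\noindent{\bf Existence.} By Lemma \ref{lhigh} we can fix $\Lambda>\|(u^0,0)\|_{\mathcal X}$ such that $\|(v-U,\rho)\|_{\mathcal X}<\Lambda$ for every weak solution with inflow density $\lambda\rho_{in}$, $0\le\lambda\le1$. Suppose that the first alternative of Lemma \ref{ldeg} holds along a sequence $\epsilon\to0$. Then Lemma \ref{lcomp} produces such a weak solution with norm equal to $\Lambda$, a contradiction. So the second alternative holds for all small $\epsilon$, and Lemma \ref{lcomp} gives a weak solution with $\lambda=1$.

\medskip\noindent{\bf Uniqueness.} Let $(v,\rho)$ be any weak solution with the same data as $(v_*,\rho_*)$. The field $v_*$ shows that the data are compatible. For $\delta$ below a fixed threshold, their norms are bounded independently of $\delta$, and $v_*\cdot e_1\ge\frac12$. So (ii) gives $\rho\le C$ with $C$ independent of $\delta$. This bound takes the place of a smallness assumption on $(v,\rho)$.

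In this proof put $u=v-v_*\in V$, $w=\rho-\rho_*$ and $\mathcal N=\|u\|_{H^1}^2+\|w\|_2^2$. We test the difference of the momentum equations with $u$. The difference of the convective terms is $\rho v\cdot\nabla u+(\rho u+wv_*)\cdot\nabla v_*$. By (\ref{cont}),
$$\int_\Omega(\rho v\cdot\nabla u)\cdot u\ge-\frac12\int_{\Gi}\rho_{in}a_{in}|u|^2 .$$
Using (\ref{fric}), (\ref{korn}) and $\|\nabla v_*\|_\infty\le C\delta$, we get
\begin{equation}\label{u1}
c\|u\|_{H^1}^2\le\int_\Omega\big(\pi(\rho)-\pi(\rho_*)\big)\dv u+C\delta\mathcal N .
\end{equation}

The function $P$ of (\ref{P}) is convex, and $P''(s)=\pi'(s)/s>0$ near $1$. Set
$$\mathcal E=P(\rho)-P(\rho_*)-P'(\rho_*)w=P(\rho)-\rho P'(\rho_*)+\pi(\rho_*),$$
and let $\mathcal E_{out}\ge0$ be the same expression on $\Go$ with $\rho_{out}$ in place of $\rho$. Since $\rho$ is bounded and $\rho_*$ is uniformly close to $1$,
$$
cw^2\le\mathcal E\le C|w|,\qquad|\pi(\rho)-\pi(\rho_*)|\le C|w|,\qquad|\pi(\rho)-\pi(\rho_*)-\pi'(\rho_*)w|\le Cw^2 .
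$$
Let $\varphi$ be Lipschitz. We combine Lemma \ref{lren} for $\beta=P$, the identity (\ref{cont}) tested with $P'(\rho_*)\varphi$, and the divergence theorem for $\pi(\rho_*)\varphi v$. The terms on $\Gi$ cancel, because $\rho_*=\rho_{in}$ there. Since $v_*\cdot\nabla P'(\rho_*)=-\pi'(\rho_*)\dv v_*$, we obtain
\begin{equation}\label{rel}
\int_{\Go}\mathcal E_{out}a_{out}\varphi-\int_\Omega\mathcal Ev\cdot\nabla\varphi=-\int_\Omega\varphi\Big[\big(\pi(\rho)-\pi(\rho_*)\big)\dv u+\mathcal R\Big],
\end{equation}
where
$$\mathcal R=\big(\pi(\rho)-\pi(\rho_*)-\pi'(\rho_*)w\big)\dv v_*+w\,u\cdot\nabla P'(\rho_*).$$
By $H^1\subset L_6$ and $\|\nabla\rho_*\|_3\le C\delta$, we have $\|\mathcal R\|_1\le C\delta\mathcal N$.

With $\varphi=1$, (\ref{rel}) and (\ref{u1}) give $\|u\|_{H^1}^2\le C\delta\mathcal N$. With $\varphi=L-x_1$, (\ref{rel}) gives
$$
c\|w\|_2^2\le\int_\Omega\mathcal E\,v_*\cdot e_1=\int_\Omega\mathcal Ev_1-\int_\Omega\mathcal Eu_1\le C\|w\|_2\|u\|_{H^1}+C\delta\mathcal N .
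$$
Hence $\mathcal N\le C\delta\mathcal N$, and $\mathcal N=0$ for small $\delta$. This completes the proof of Theorem \ref{main}. \hfill$\square$

\section{Appendix}

The edges of $\Omega$ are removed by reflection. We extend scalars evenly across the ends, and vector fields with $u_1$ odd and $u'$ even. This leads to the smooth compact manifold with boundary $\hat\Omega=(\mathbb R/2L\mathbb Z)\times\bar\Omega_0$. Elements of $V_q$ become $W^1_q$ fields tangent to $\partial\hat\Omega$.

\begin{lem}\label{lell}
Let $1<s<\infty$ and $2\le q<\infty$.
\begin{itemize}
\item[(a)] For $g\in L_s$ with zero mean there is $\psi$ with $\Delta\psi=g$, $\partial_n\psi=0$ and $\|\psi\|_{W^2_s}\le C_s\|g\|_s$. The projection $Q$ is bounded in $L_s$.
\item[(b)] If $\Phi\in L_2$ vanishes near $x\in\Omega$, then $|Q\Phi(x)|\le C\int_\Omega|x-y|^{-3}|\Phi(y)|\,dy$.
\item[(c)] For $\mathcal F\in(V_{q'})^*$, the unique $u\in V$ with $\int_\Omega\bS(u):\nabla\phi+\int_\Gamma fu\cdot\phi=\mathcal F(\phi)$ for all $\phi\in V$ satisfies $\|u\|_{W^1_q}\le C_q\|\mathcal F\|_{(V_{q'})^*}$.
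\end{itemize}
\end{lem}

\begin{proof}
Part (a) is the classical $L_s$ theory of the Neumann problem on $\hat\Omega$.

For (b), write $B_t(x)$ for the intersection of a ball with $\Omega$. If $\Psi$ vanishes in $B_t(x)$, then in this set $Q\Psi$ is the gradient of a harmonic function with zero Neumann data. After reflection, the local gradient estimate gives
\begin{equation}\label{loc}
|Q\Psi(x)|\le Ct^{-3/2}\|Q\Psi\|_{L_2(B_t(x))}.
\end{equation}
Let $\Phi$ be supported in $\{t\le|y-x|\le2t\}$ and $\Psi$ in $B_{t/2}(x)$. Applying (\ref{loc}) at the points of the support of $\Phi$, we get
$$\Big|\int Q\Phi\cdot\Psi\Big|=\Big|\int\Phi\cdot Q\Psi\Big|\le Ct^{-3/2}\|\Phi\|_1\|\Psi\|_2 .$$
Thus $\|Q\Phi\|_{L_2(B_{t/2}(x))}\le Ct^{-3/2}\|\Phi\|_1$, and (\ref{loc}) gives $|Q\Phi(x)|\le Ct^{-3}\|\Phi\|_1$. Summing over dyadic $t$ proves (b).

In (c), the case $q=2$ follows from (\ref{korn}) and the Lax--Milgram lemma. On $\hat\Omega$ consider the symmetric operator $\mathrm{Id}-\dv\bS$ with the conditions $u\cdot n=0$ and $(\bS(u)n)_\tau=0$. By \cite{ADN} it is an isomorphism onto $L_s$ from the space $\mathcal D_s$ of $W^2_s$ fields satisfying these conditions. By duality it is also an isomorphism from $L_s$ onto $(\mathcal D_{s'})^*$. By \cite{Se}, the complex interpolation space $[L_s,\mathcal D_s]_{1/2}$ consists of the $W^1_s$ fields with $u\cdot n=0$. Interpolating, and moving the friction term to the right-hand side, we obtain
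$$\|u\|_{W^1_q}\le C_q\big(\|\mathcal F\|_{(V_{q'})^*}+\|u\|_q+\|u\|_{L_q(\Gamma)}\big)$$
whenever the right-hand side is finite. For $q\le4$ the last two terms are controlled by the $H^1$ norm. For $q>4$ they are controlled by the $W^1_4$ norm.
\end{proof}

On $\Gamma_0$ let $\tau=e_1\times n$, and define the curvature $\chi$ by $\partial_\tau n=\chi\tau$.

\begin{lem}\label{lbd}
For $u,\phi\in V$,
\begin{equation}\label{A1}
\int_\Omega\big(\partial_iu_j\partial_j\phi_i-\dv u\dv\phi\big)=-\int_{\Gamma_0}\chi\,(u\cdot\tau)(\phi\cdot\tau).
\end{equation}
There is a smooth matrix field $A$ on $\bar\Omega$ such that, for $u\in V$ and $\psi\in W^2_3$ with $\partial_n\psi=0$,
\begin{equation}\label{A2}
\int_\Omega\bS(u):\nabla^2\psi+\int_\Gamma fu\cdot\nabla\psi=\kappa\int_\Omega\dv u\,\Delta\psi+\int_\Omega\rot(Au)\cdot\nabla\psi .
\end{equation}
If $B$ is tangential and of class $W^{1-1/p}_p$ on each part of $\Gamma$, there is $\Phi_B\in W^1_{3/2}$, with norm controlled by that of $B$, such that for the same $\psi$
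\begin{equation}\label{A3}
\int_\Gamma B\cdot\nabla\psi=\int_\Omega\rot\Phi_B\cdot\nabla\psi .
\end{equation}
\end{lem}

\begin{proof}
For smooth tangent fields on $\hat\Omega$, the left-hand side of (\ref{A1}) is the boundary integral of $(\phi\cdot\nabla u)\cdot n=-u\cdot(\phi\cdot\nabla n)$. This gives (\ref{A1}) by density. By the bilinear form of (\ref{point}), the left-hand side of (\ref{A2}) is therefore $\kappa\int_\Omega\dv u\,\Delta\psi+\int_\Gamma j\cdot\nabla\psi$. Here $j=fu$ on the ends, and on the wall $j=j_0:=f_0u-2\mu\chi(u\cdot\tau)\tau$.

For $\Phi\in W^1_{3/2}$ we have $\int_\Omega\rot\Phi\cdot\nabla\psi=\int_\Gamma(n\times\Phi)\cdot\nabla\psi$. So it suffices to find $A$ with $n\times Au=j$ on $\Gamma$. Extend the wall normal to a smooth field $\tilde n(x')$ orthogonal to $e_1$, put $\tau=e_1\times\tilde n$, and extend $\chi$ smoothly. Let $\alpha(x_1)$ be affine with $\alpha(0)=-f_{in}$ and $\alpha(L)=f_{out}$. Set
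$$Au=j_0\times\tilde n+\alpha\,u\times e_1 .$$
The first term gives the required value on the wall, and it is normal on the ends because $u_1=0$ there. The second term gives the required value on the ends, and it is normal on the wall because $u\cdot n=0$ there. This proves (\ref{A2}).

The field $B\times n$ is bounded and of class $W^{1/3}_{3/2}$ on each part of $\Gamma$. The kernel $|x-y|^{-5/2}$ is integrable over pairs of points lying in different parts. So $B\times n$ belongs to $W^{1/3}_{3/2}$ on the whole Lipschitz surface $\Gamma$, and it is the trace of some $\Phi_B\in W^1_{3/2}$. Since $n\times(B\times n)=B$, (\ref{A3}) follows.
\end{proof}

The last lemma is the DiPerna--Lions renormalization, with boundary terms.

\begin{lem}\label{lren}
Let $v$, $\rho$ and $\rho_{out}$ have the regularity and signs required of a weak solution, and satisfy $v\cdot n=d$ and (\ref{cont}). Let $\beta\in C([0,\infty))\cap C^1((0,\infty))$, with $s\beta'(s)\to0$ as $s\to0$ and $\beta'$ of polynomial growth at infinity. Put $\hat\beta(s)=s\beta'(s)-\beta(s)$. Then for every Lipschitz $\varphi$
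$$
\int_\Omega\beta(\rho)v\cdot\nabla\varphi-\hat\beta(\rho)\varphi\dv v=\int_{\Go}\beta(\rho_{out})a_{out}\varphi-\int_{\Gi}\beta(\rho_{in})a_{in}\varphi .
$$
\end{lem}

\begin{proof}
Replacing $\beta$ by $\beta(\cdot+\eta)$ and letting $\eta\to0$, we may assume $\beta\in C^1([0,\infty))$.

We may also assume that $\varphi$ vanishes near the wall. Indeed, let $\varrho=\operatorname{dist}(x',\partial\Omega_0)$. Since $v\cdot\nabla\varrho=0$ on $\Gamma_0$, Hardy's inequality shows that $v\cdot\nabla\varrho/\varrho$ is square integrable near the wall. The error caused by a cut-off at distance $\eta$ is at most $C(\varphi)\int_{\{\varrho<2\eta\}}|\beta(\rho)||v\cdot\nabla\varrho|/\varrho$, which tends to zero.

We use the commutator lemma of \cite{DL}. It states that if $g\in L_{2q}$, $z\in W^1_{2q}$ and the subscript $\eta$ denotes mollification, then $\dv(g_\eta z)-(\dv(gz))_\eta$ is locally bounded in $L_q$ by $C\|g\|_{L_{2q}}\|z\|_{W^1_{2q}}$ and tends to zero in $L_{q,loc}$. For $\varphi$ with compact support in $\Omega$, the assertion follows by applying the chain rule to $\rho_\eta$.

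By a partition of unity it remains to consider $\varphi$ supported in a thin layer at one end, say $\Gi$. As $v$ is continuous, $v_1$ is bounded below by a positive constant in such a layer. There $g=\rho v_1$ solves $\partial_1g+\dv'(gv'/v_1)=0$. Mollify in $x'$ only and put $\rho^\eta=g_\eta/v_1$. Away from the wall, the commutator lemma on each cross-section and dominated convergence show that $\rho^\eta\in W^1_q$ and
$$r_\eta:=\dv(\rho^\eta v)=\partial_1g_\eta+\dv'(g_\eta v'/v_1)\to0\quad\text{in every }L_q .$$
By (\ref{cont}) the trace of $\rho^\eta$ on $\Gi$ is $(\rho_{in}a_{in})_\eta/a_{in}$, which tends to $\rho_{in}$ in every $L_{q,loc}$. We multiply the identity $\dv(\beta(\rho^\eta)v)+\hat\beta(\rho^\eta)\dv v=\beta'(\rho^\eta)r_\eta$ by $\varphi$, integrate by parts and let $\eta\to0$. The outlet is treated in the same way.
\end{proof}

\begin{thebibliography}{99}
\footnotesize
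\bibitem{ADN} S. Agmon, A. Douglis, L. Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II}, Comm. Pure Appl. Math. 17 (1964), 35--92.
\bibitem{CJN} T. Chang, B. J. Jin, A. Novotn\'y, \emph{Compressible Navier--Stokes system with general inflow-outflow boundary data}, SIAM J. Math. Anal. 51 (2019), 1238--1278.
\bibitem{DL} R. J. DiPerna, P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.
\bibitem{FN} E. Feireisl, A. Novotn\'y, \emph{Stationary solutions to the compressible Navier--Stokes system with general boundary conditions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1457--1475.
\bibitem{GJZ} Y. Guo, S. Jiang, C. Zhou, \emph{Steady viscous compressible channel flows}, SIAM J. Math. Anal. 47 (2015), 3648--3670.
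\bibitem{KK} J. R. Kweon, R. B. Kellogg, \emph{Compressible Navier--Stokes equations in a bounded domain with inflow boundary condition}, SIAM J. Math. Anal. 28 (1997), 94--108.
\bibitem{KNS} Y.-S. Kwon, A. Novotn\'y, V. Satko, \emph{Dissipative solutions to compressible Navier--Stokes equations with general inflow-outflow data: existence, stability and weak strong uniqueness}, arXiv:1905.02667.
\bibitem{L} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models}, Oxford University Press, 1998.
\bibitem{MP1} P. B. Mucha, T. Piasecki, \emph{Compressible perturbation of Poiseuille type flow}, J. Math. Pures Appl. 102 (2014), 338--363.
\bibitem{MP2} P. B. Mucha, T. Piasecki, \emph{Stationary compressible Navier--Stokes equations with inflow condition in domains with piecewise analytical boundaries}, Pure Appl. Anal. 2 (2020), 123--155.
\bibitem{MPo} P. B. Mucha, M. Pokorn\'y, \emph{On a new approach to the issue of existence and regularity for the steady compressible Navier--Stokes equations}, Nonlinearity 19 (2006), 1747--1768.
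\bibitem{MNPTW} B. Muha, \v S. Ne\v casov\'a, M. Pokorn\'y, S. Trifunovi\'c, J. T. Webster, \emph{Steady weak solutions to an inflow/outflow driven compressible fluid-structure interaction problem}, arXiv:2603.26421.
\bibitem{P} T. Piasecki, \emph{On an inhomogeneous slip-inflow boundary value problem for a steady flow of a viscous compressible fluid in a cylindrical domain}, J. Differential Equations 248 (2010), 2171--2198; arXiv:0907.0716.
\bibitem{PP} T. Piasecki, M. Pokorn\'y, \emph{Strong solutions to the Navier--Stokes--Fourier system with slip-inflow boundary conditions}, ZAMM Z. Angew. Math. Mech. 94 (2014), 1035--1057.
\bibitem{PRS} P. I. Plotnikov, E. V. Ruban, J. Soko\l owski, \emph{Inhomogeneous boundary value problems for compressible Navier--Stokes equations: well-posedness and sensitivity analysis}, SIAM J. Math. Anal. 40 (2008), 1152--1200.
\bibitem{PW} P. I. Plotnikov, W. Weigant, \emph{Steady 3D viscous compressible flows with adiabatic exponent $\gamma\in(1,\infty)$}, J. Math. Pures Appl. 104 (2015), 58--82.
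\bibitem{PoM} M. Pokorn\'y, P. B. Mucha, \emph{3D steady compressible Navier--Stokes equations}, Discrete Contin. Dyn. Syst. Ser. S 1 (2008), 151--163.
\bibitem{Se} R. Seeley, \emph{Interpolation in $L^p$ with boundary conditions}, Studia Math. 44 (1972), 47--60.
\bibitem{St} G. Stampacchia, \emph{Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier 15 (1965), 189--257.
\bibitem{Y} W.-G. Yang, \emph{On an inhomogeneous slip-inflow boundary value problems for a steady viscous compressible channel flows}, arXiv:2204.08201.
\end{thebibliography}
\end{document}
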